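\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Tight bounds on the approximability of quickest multi-commodity flows without storage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Quickest multi-commodity flows admit a fully polynomial time approximation scheme if flow may wait at intermediate nodes. If it may not, the best known guarantee is the factor $2+\varepsilon$ of Fleischer and Skutella (IPCO~2002). We prove that no constant factor below~$2$ can be achieved unless $\mathrm{P}=\mathrm{NP}$. For acyclic networks we give a $(3/2+\varepsilon)$-approximation algorithm and prove that $3/2$ is best possible as well. In contrast, in every network all but an exponentially small fraction of the demands can be routed, in polynomial time, within $1+\varepsilon$ times the optimal time horizon.
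\end{abstract}

\section{Introduction}

Flows over time, introduced by Ford and Fulkerson~\cite{FF58}, describe how vehicles, goods or data move through a network whose arcs take time to traverse. In many applications several commodities compete for the arcs, and nothing can be parked on the way: a junction has no room for waiting cars, and an optical switch has no buffer. The route and the departure time of a flow particle then determine its whole journey.

Forbidding such \emph{storage} can double the time needed to serve all demands~\cite{GS15}. A planner who has no storage, however, needs to know how close an efficient algorithm can get to the best solution that does without it. We answer this question for general and for acyclic networks. The thresholds are $2$ and~$3/2$, respectively.

\section{Quickest multi-commodity flows without storage}

We first fix the model; see~\cite{Sk09} for background. A network is a directed graph $G=(V,A)$ with capacities $u_a>0$ and transit times $\tau_a\geq0$. Every commodity $i\in K$ has a source~$s_i$, a sink $t_i\neq s_i$ reachable from~$s_i$, and a demand $d_i>0$. All numbers are rational and encoded in binary.

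A \emph{flow over time} with \emph{time horizon}~$T$ consists of measurable functions $f^i_a\colon\R\to\R_{\geq0}$ vanishing outside $[0,T-\tau_a)$, where $f^i_a(\theta)$ is the rate at which commodity~$i$ enters arc~$a$ at time~$\theta$. The \emph{load} $\sum_i f^i_a(\theta)$ must never exceed~$u_a$. The \emph{excess rate} of commodity~$i$ at node~$v$ is
\begin{equation}\label{eq:excess}
e^i_v(\theta):=\sum_{a=(\cdot,v)}f^i_a(\theta-\tau_a)-\sum_{a=(v,\cdot)}f^i_a(\theta)\enspace.
\end{equation}
For $v\neq s_i$, the integral $\int_0^\theta e^i_v$ has to be nonnegative for all~$\theta$. The flow \emph{sends the demands} if, for $\theta=T$, this integral equals $d_i$ at~$t_i$ and $0$ at all \emph{intermediate} nodes $v\notin\{s_i,t_i\}$. It is a flow \emph{without storage} if $e^i_v=0$ almost everywhere at all intermediate nodes. We write $T^*=T^*(d)$ for the infimum of the time horizons within which the demands~$d$ can be sent without storage. A $c$-approximation algorithm has to send all demands without storage within time~$cT^*$.

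We use the following standard decomposition. By a change of the time unit it also applies to rational transit times and horizons.

\begin{lemma}\label{lem:walks}
Suppose that $T$ and all transit times are integers and that the demands can be sent without storage within time~$T$. Then this can be done by sending each commodity~$i$ along finitely many $s_i$-$t_i$-walks, whose inner nodes differ from $s_i$ and~$t_i$, at rates that are constant on every interval $[t,t+1)$, $t\in\Z$.
\end{lemma}

\begin{proof}
Averaging over these intervals yields a static flow in the time-expanded network, which has a copy of every node for each interval. Commodity~$i$ is conserved at all copies of intermediate nodes. Decompose it into paths and cycles, and cut these at all copies of $s_i$ and~$t_i$. The pieces leading from a copy of~$s_i$ to a copy of~$t_i$ carry at least $d_i$ units. Keep only these pieces and scale them down.\qed
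\end{proof}

Computing quickest multi-commodity flows is weakly NP-hard, with or without storage~\cite{HHS07}. With storage, Fleischer and Skutella~\cite{FS02,FS07} obtain a fully polynomial time approximation scheme (FPTAS) from condensed time-expanded networks. Without storage, they give a $(2+\varepsilon)$-approximation algorithm for every $\varepsilon>0$. Hall, Hippler, and Skutella~\cite{HHS07} rule out an FPTAS, unless $\mathrm{P}=\mathrm{NP}$, for the variant in which storage is forbidden and flow must also use simple paths. Gro\ss{} and Skutella~\cite{GS12} develop an FPTAS for \emph{maximum} multi-commodity flows over time without storage, which may leave a small fraction of the flow undelivered. This does not approximate~$T^*$: their later roundabout instances~\cite{GS15}, on which the speed-up through storage tends to~$2$, also show that an arbitrarily small increase of a demand can almost double~$T^*$. To our knowledge, no factor below~$2$ has been achieved, even for acyclic networks, and no constant factor above~$1$ has been excluded.

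We close this gap. Section~\ref{sec:hard} excludes all constant factors below~$2$ in general networks and below~$3/2$ in acyclic ones. Section~\ref{sec:alg} shows how to send a $(1-\delta)$-fraction of every demand within time $(1+\varepsilon)T^*$, with a running time that is polynomial in $\log(1/\delta)$ rather than in~$1/\delta$. In Section~\ref{sec:acyclic} this precision yields a $(3/2+\varepsilon)$-approximation algorithm for acyclic networks.

\section{Instances that are hard to approximate}\label{sec:hard}

We begin with an informal description. The roundabout of~\cite{GS15} has the property that, in any solution taking noticeably less than two turns, all cars are on the road at the same moment. We use a roundabout with many lanes and exactly as many cars as fit on it, so that no gaps can remain. A few cars are red and all others are grey. Where there are few grey cars there must be many red ones. Bottlenecks shared by several lanes can therefore bound the density of red cars from below as well as from above. In this way we impose linear inequalities that relate the red densities at neighbouring positions.

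The red cars all enter at one point and cannot spread around the whole circle in the available time. Their densities thus form a nonzero solution of the inequalities that has a beginning and an end. If a short solution of this kind exists, one turn essentially suffices. If none exists, almost two turns are needed. We first show that it is hard to tell these cases apart, and then build the network.

\subsection{Inequalities between sequences}

Fix an instance of the NP-complete problem \textsc{Subset Sum}~\cite{GJ79}, given by positive integers $b_1,\dots,b_n,b$. We speak of the \emph{solvable case} if $\sum_ib_iz_i=b$ for some $z\in\{0,1\}^n$, and of the \emph{unsolvable case} otherwise. Inequalities between vectors are meant entrywise, and $\one$ is the all-ones vector. The first lemma enforces integrality by a single product. This device goes back to Pardalos and Vavasis~\cite{PV91} and Matsui~\cite{Ma96}; we need a version with an explicit margin.

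\begin{lemma}\label{lem:matrix}
One can compute in polynomial time integer matrices $M_0,M_1$ such that $M(p):=(1-p)M_0+pM_1$ has the following properties.
\begin{enumerate}
\item[(a)] In the solvable case, there are $p\in(0,1)$ and $y\geq0$ with $y^\top M(p)<0$.
\item[(b)] In the unsolvable case, for every $p\in[0,1]$ there is a probability vector~$x$ with $M(p)x\geq\one$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c_i:=9^{-i}$ and $\sigma(z):=\sum_{i=1}^nc_iz_i$. For given~$p$, consider the following linear system in nonnegative variables $z_i$ and $w_{ij}$, $i<j$:
\begin{equation}\label{eq:param}
\begin{gathered}
z_i\leq1,\qquad z_i+z_j-1\leq w_{ij}\leq1,\qquad b\leq\sum_ib_iz_i\leq b,\\
p\leq\sigma(z),\qquad\sum_ic_i^2z_i+2\sum_{i<j}c_ic_jw_{ij}\leq p\,\sigma(z)\enspace.
\end{gathered}
\end{equation}
A solution~$z$ of the \textsc{Subset Sum} instance satisfies~\eqref{eq:param} with $w_{ij}=z_iz_j$ and $p=\sigma(z)\in(0,1)$.

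Let $\mu:=1/(11\cdot81^n\sum_ib_i)$. We claim that we are in the solvable case whenever some $z,w\geq0$ and $p\in[0,1]$ violate each inequality by at most~$\mu$. Put $z_i':=\min\{z_i,1\}$ and $m_i:=\min\{z_i',1-z_i'\}$. Then
\[
w_{ij}+\mu\geq\max\{0,z_i'+z_j'-1\}\geq z_i'z_j'-m_i\enspace.
\]
Moreover, $\sigma(z)\leq\sigma(z')+\mu/8\leq1/4$, so $p\,\sigma(z)\leq(\sigma(z)+\mu)\sigma(z)\leq\sigma(z')^2+\mu/2$. The last inequality of~\eqref{eq:param}, together with $\sum_{j>i}c_j\leq c_i/8$, now gives
\[
\frac12\sum_ic_i^2m_i\leq\sum_ic_i^2z_i'(1-z_i')\leq2\sum_{i<j}c_ic_jm_i+2\mu\leq\frac14\sum_ic_i^2m_i+2\mu\enspace.
\]
Hence $m_i\leq8\cdot81^n\mu$, and there is $\hat z\in\{0,1\}^n$ with $|z_i-\hat z_i|\leq9\cdot81^n\mu$ for all~$i$. The integer $|\sum_ib_i\hat z_i-b|$ is at most $10/11$, which proves the claim.

Introduce a variable~$y_0$ and multiply by it all terms of~\eqref{eq:param} that contain neither $z$ nor~$w$. The inequalities take the form $h_\nu(y,p)\leq0$, where $h_\nu$ is linear in $y=(y_0,z,w)\in\R^N$ and affine in~$p$. With $\eta:=\mu/(4N)$, define $M(p)$ by
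\[
\bigl(y^\top M(p)\bigr)_\nu=h_\nu(y,p)/\eta-\one^\top y\enspace.
\]
The matrices $M(0)$ and $M(1)$ are integral, and a solution of~\eqref{eq:param} with $y_0=1$ proves~(a).

For~(b), suppose that a probability vector~$y$ has $h_\nu(y,p)\leq2\eta$ for all~$\nu$. All its entries are at most $y_0+2\eta$, so $y_0\geq1/(2N)$. Then $y/y_0$ violates~\eqref{eq:param} by at most~$\mu$, contrary to the claim. Thus, for every probability vector~$y$, some entry of $y^\top M(p)$ exceeds~$1$. The minimax theorem yields~(b).\qed
\end{proof}

A \emph{signal} is a sequence $\Z\to\R_{\geq0}$ with finite support. Its \emph{mass} is the sum of its values. For a vector~$x$ of signals, consider the system
\begin{equation}\label{eq:recurrence}
M_0\,x(t)+M_1\,x(t-1)\geq0\qquad\text{for all $t\in\Z$.}
\end{equation}
Reading signals as polynomials, we shall assemble a solution of~\eqref{eq:recurrence} from the pointwise solutions of Lemma~\ref{lem:matrix}(b). A general local-global principle of this kind is due to Einsiedler, Mouat, and Tuncel~\cite{EMT03}; see also Dong~\cite{Do23}. We need control of support and masses, and obtain it from binomial weights as in quantitative proofs of P\'olya's theorem~\cite{PR01}.

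\begin{lemma}\label{lem:signals}
One can compute in polynomial time an integer~$D$ and a rational vector $x^*>0$ with the following properties. In the solvable case, $x=0$ is the only solution of~\eqref{eq:recurrence}. In the unsolvable case, there is a solution with support in $\{0,\dots,D\}$ and $\sum_tx(t)=x^*$.
\end{lemma}

\begin{proof}
In the solvable case, take $p$ and~$y$ from Lemma~\ref{lem:matrix}(a). For a solution~$x$, let $r:=p/(1-p)$ and $\hat x:=\sum_tr^tx(t)\geq0$. Multiplying~\eqref{eq:recurrence} by $(1-p)r^t$ and summing over~$t$ gives $M(p)\hat x\geq0$. Since $y^\top M(p)<0$, this forces $\hat x=0$ and thus $x=0$.

We use the maximum norm and the induced matrix norm. Let $C$ be the maximum of $1$, $\|M_0\|$, and $\|M_1\|$, and put $R:=C+4$, $\lambda:=2CR^2$, $D:=(C\lambda)^2$, and
\[
Q(p):=\{x:\ \one\leq x\leq R\one,\ M(p)x\geq3\cdot\one\}\enspace.
\]
Compute $x^*\in Q(1/2)$ by linear programming; if this set is empty, let $x^*:=\one$.

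In the unsolvable case no $Q(p)$ is empty, since it contains $(C+3)x+\one$ for the vector~$x$ of Lemma~\ref{lem:matrix}(b). Choose $\xi(p)\in Q(p)$ for all multiples $p\in[0,1]$ of $1/(2CR)$, with $\xi(1/2)=x^*$, and interpolate linearly. The function~$\xi$ is $\lambda$-Lipschitz and satisfies $\xi\geq\one$. Since $\|M(p)-M(p')\|\leq2C|p-p'|$, we have $M(p)\xi(p)\geq2\cdot\one$ for all $p\in[0,1]$.

Let $\pi_t:=2^{-D}\binom Dt$, $p_t:=t/(D+1)$, and $\Delta:=x^*-\sum_{t=0}^D\pi_t\xi(p_t)$. From $\sum_t\pi_t(p_t-1/2)^2=1/(4D+4)$ we get $\|\Delta\|\leq\lambda/\sqrt D=1/C$. Define
\[
x(t):=\pi_t\bigl(\xi(p_t)+\Delta\bigr)\qquad\text{for $0\leq t\leq D$,}
\]
and $x(t):=0$ otherwise. These vectors are nonnegative and sum to~$x^*$. It remains to check~\eqref{eq:recurrence} for $0\leq t\leq D+1$. With $\kappa:=2^{-D}\binom{D+1}t$ we have $\pi_t=\kappa(1-p_t)$ and $\pi_{t-1}=\kappa p_t$. The left-hand side of~\eqref{eq:recurrence} is therefore $\kappa$ times
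\[
M(p_t)\xi(p_t)+M(p_t)\Delta+p_tM_1\bigl(\xi(p_{t-1})-\xi(p_t)\bigr)\enspace,
\]
where the last term is absent for $t=0$. The first term is at least $2\cdot\one$. The other two have norm at most $1$ and $C\lambda/(D+1)\leq1$, respectively.\qed
\end{proof}

A \emph{sparse system} in signals $x_j$, $j\in J$, is a family of inequalities~$r$ of the form
\begin{equation}\label{eq:sparse}
\sum_{j\in J_r^+}x_j(t-o_{rj})\leq\sum_{j\in J_r^-}x_j(t-o_{rj})\qquad\text{for all $t\in\Z$.}
\end{equation}
Here the \emph{offsets} $o_{rj}$ are $0$ or~$1$, the sets $J_r^+$ and $J_r^-$ are nonempty and disjoint with at most three elements in total, and every signal occurs in at most six inequalities.

\begin{lemma}\label{lem:sparse}
One can compute in polynomial time a sparse system and rationals $\omega_j\in(0,1]$, $j\in J$, with the following properties. In the solvable case, the system has only the zero solution. In the unsolvable case, it has a solution with support in $\{0,\dots,D+1\}$ in which $x_j$ has mass~$\omega_j$.
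\end{lemma}

\begin{proof}
In every row of~\eqref{eq:recurrence}, move the negative terms to the other side and add $x_1(t)$ to both sides. Both sides are now nonzero combinations of the $x_j(t)$ and $x_j(t-1)$ with nonnegative integer coefficients. We evaluate them by auxiliary signals, each defined as an original signal delayed by one step, as a copy of an earlier signal, or as the sum of two distinct earlier signals. The row becomes a comparison of two signals. By repeated doubling, polynomially many definitions suffice. Binary trees of copies ensure that each signal is used at most twice apart from its own definition. Writing each definition as two inequalities gives a sparse system.

Its solutions are precisely the solutions of~\eqref{eq:recurrence}, extended by the definitions. If the original signals have masses~$x^*$, all masses are positive and can be computed from~$x^*$. Divide them by the largest one to obtain the~$\omega_j$.\qed
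\end{proof}

\subsection{A network with prescribed routes}

We now encode the sparse system by saturated arcs, in the spirit of Itai's reduction of linear programs to static two-commodity flows~\cite{It78}. Fix an integer $k\geq2$ and $\alpha\in\{1,2\}$. The choice $\alpha=1$ gives a roundabout, and $\alpha=2$ gives an acyclic network. Let
\[
S:=\max\{D+2,17k\},\qquad L:=kS,\qquad W:=(k-1)S\enspace.
\]
An inequality shares signals with at most $15$ others. We can thus assign \emph{labels} $\rho_r\in\{1,\dots,16\}$ such that inequalities with a common signal get different labels.

The network has $k$ \emph{stations} $\ell=0,\dots,k-1$. Each consists of node-disjoint arcs of transit time~$0$, called \emph{gates}: a \emph{lane gate} of capacity~$1$ for every $j\in J$, and a \emph{test gate} of capacity~$|J_r^-|$ for every inequality~$r$. Lane gates have label~$0$ and offset~$0$.

For every $j\in J$, \emph{lane}~$j$ consists of $k+1$ \emph{routes}: one \emph{red} route of index~$0$ and $k$ \emph{grey} routes of indices $0,\dots,k-1$. The red route has demand~$\omega_j$, the grey route of index~$0$ has demand $S-\omega_j$, and the others have demand~$S$. The total demand of a lane is~$L$.

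Every route visits all stations. In each of them, a route of lane~$j$ first passes lane gate~$j$. The red route continues through the test gates~$r$ with $j\in J_r^+$, and a grey route through those with $j\in J_r^-$, in the order of their labels. Gate~$r$ is reached $\rho_r+o_{rj}$ time units after the lane gate. These delays are nondecreasing along the route and at most~$17$. A route of index~$i$ reaches the lane gate of station~$\ell$ exactly
\begin{equation}\label{eq:timetable}
\beta_\ell+\bigl((i-\ell)\bmod k\bigr)S,\qquad\text{where }\beta_\ell:=(\alpha-1)\,\ell\,(S+17),
\end{equation}
time units after its start, and it ends after $\alpha L$ time units.

This timetable is consistent. For $\alpha=1$, the route visits the stations in the cyclic order $i,i-1,\dots,i+1$ at intervals of~$S$. For $\alpha=2$, the time~\eqref{eq:timetable} is $17\ell+iS$ if $\ell\leq i$ and $17\ell+(i+k)S$ if $\ell>i$. The stations are then visited in the order $0,\dots,k-1$ at intervals of at least~$17$, and the last gate is reached by time $17k+(2k-2)S\leq2L$. We give each route its own source, its own sink, and its own \emph{connecting arcs} of capacity~$1$, with the transit times that the timetable dictates. Call the resulting network~$G_0$. All routes are simple paths, and $G_0$ is acyclic for $\alpha=2$.

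A \emph{schedule} specifies for every route~$P$ and $t\in\{0,\dots,W-1\}$ a rate $g_P(t)\geq0$ at which flow enters~$P$ during $[t,t+1)$. We set $g_P(t):=0$ for all other~$t$. If $P$ has index~$i$, we say that this flow occupies \emph{slot} $(t+iS)\bmod L$. Let $X_j(s)$ and $Y_j(s)$ be the amounts of red and grey flow of lane~$j$ in slot $s\bmod L$.

\begin{lemma}\label{lem:slots}
A schedule obeys the capacities if and only if, for all $s\in\Z$, all lanes~$j$, and all inequalities~$r$,
\begin{align}
X_j(s)+Y_j(s)&\leq1\enspace,\label{eq:lane}\\
\sum_{j\in J_r^+}X_j(s-o_{rj})+\sum_{j\in J_r^-}Y_j(s-o_{rj})&\leq|J_r^-|\enspace.\label{eq:test}
\end{align}
\end{lemma}

\begin{proof}
Consider a gate with label~$\rho$ in station~$\ell$ during the unit interval starting at $\beta_\ell+\rho+z$, where $z\in\Z$. A route~$P$ of index~$i$ that uses the gate with offset~$o$ contributes $g_P(t)$ to its load, where
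\[
t=z-o-\bigl((i-\ell)\bmod k\bigr)S\enspace.
\]
This flow occupies slot $(z+\ell S-o)\bmod L$, whatever the value of~$i$. The load is thus at most the left-hand side of \eqref{eq:lane} or~\eqref{eq:test} for $s=z+\ell S$. As \eqref{eq:lane} also implies the capacity constraints of the connecting arcs, the conditions are sufficient.

If $W\leq z<L$, then $-1\leq t<L$. Since $W<L$, no element of $\{0,\dots,W-1\}$ other than~$t$ is congruent to~$t$ modulo~$L$. So $g_P(t)$ is all the flow that $P$ has in this slot, and the load equals the left-hand side. For these~$z$ and all stations~$\ell$, the numbers $z+\ell S$ cover all residues modulo~$L$. Hence the conditions are necessary.\qed
\end{proof}

\begin{lemma}\label{lem:schedule}
In the unsolvable case, there is a schedule obeying the capacities that sends the demand of every route during $[0,S)$. In the solvable case, a schedule that obeys the capacities and sends $|J|L$ units in total sends no red flow.
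\end{lemma}

\begin{proof}
In the unsolvable case, take the solution from Lemma~\ref{lem:sparse}. It satisfies $x_j(t)\leq\omega_j\leq1$. For $0\leq t<S$, use rate $x_j(t)$ on the red route of lane~$j$, rate $1-x_j(t)$ on its grey route of index~$0$, and rate~$1$ on its other routes. This meets the demands. The function $X_j$ is the sum of all shifts of~$x_j$ by multiples of~$L$, and $Y_j=1-X_j$. Thus \eqref{eq:lane} holds, and \eqref{eq:test} follows from~\eqref{eq:sparse}.

Conversely, if $|J|L$ units are sent, all inequalities~\eqref{eq:lane} are tight. Substituting $Y_j=1-X_j$ in~\eqref{eq:test} shows that the periodic functions~$X_j$ satisfy~\eqref{eq:sparse}. Let $x_j:=g_P$ for the red route~$P$ of lane~$j$. Then $x_j(t)=X_j(t)$ for $-1\leq t\leq W$, so the signals~$x_j$ satisfy~\eqref{eq:sparse} for $0\leq t\leq W$. For all other~$t$, both sides vanish. In the solvable case, Lemma~\ref{lem:sparse} therefore gives $x_j=0$ for all~$j$.\qed
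\end{proof}

\subsection{Keeping flow on its routes}

In~$G_0$, flow could switch routes at a gate. We prevent this by passing to a covering graph, given by a voltage assignment~\cite{GT87}.

Every walk in~$G_0$ of transit time less than~$3L$ has at most $H:=205k$ arcs. Indeed, labels increase within a station, so the walk passes at most $17$ gates before it changes stations. It changes stations fewer than $6k$ times: for $\alpha=1$ each change takes at least $S-17\geq S/2$ time units, and for $\alpha=2$ it increases the station number. Finally, gates and connecting arcs alternate.

Let $q$ be the smallest prime exceeding both $H$ and the number of arcs of~$G_0$. Identify the arcs with distinct nonzero elements of~$\mathbb{F}_q$, and let $\Gamma:=\mathbb{F}_q^H$. The network~$G_1$ has a node $(v,\gamma)$ for every node~$v$ of~$G_0$ and every $\gamma\in\Gamma$. For every arc $a=(v,w)$ and every~$\gamma$, it has a copy of~$a$, with the same capacity and transit time, from $(v,\gamma)$ to $(w,\gamma+(a,a^2,\dots,a^H))$. Each route lifts to $|\Gamma|$ paths in~$G_1$, which inherit its colour and demand. Each copy of an arc~$a$ lies on exactly one lift of every route through~$a$. Distinct lifted routes have distinct sources and distinct sinks.

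Two distinct lifted routes \emph{conflict} if a walk with at most $H$ arcs leads from the source of one to the sink of the other. Partition the lifted routes into conflict-free classes of a single colour. All in- and out-degrees in~$G_1$ are at most~$3k$, so a lifted route has fewer than $2(3k)^{H+1}$ conflicts. A greedy partition therefore needs at most $4(3k)^{H+1}$ classes.

Each class becomes a commodity. Its demand is the total demand of its members. It gets a new source and a new sink, joined to the sources and from the sinks of its members by arcs of capacity~$1$ and transit time~$0$. For fixed~$k$, this instance is computed in polynomial time, and it is acyclic for $\alpha=2$.

\begin{lemma}\label{lem:gap}
In the unsolvable case, $T^*\leq(\alpha k+1)S$. In the solvable case, $T^*\geq(\alpha k+k-1)S$.
\end{lemma}

\begin{proof}
In the unsolvable case, use the schedule of Lemma~\ref{lem:schedule} on all lifts. Every copy of an arc then has the load of the original arc, and all flow arrives by time $\alpha L+S$.

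We next show that a walk of transit time less than~$3L$ from the source to the sink of a commodity is, apart from its first and last arc, a lifted route of its class. As the class is conflict-free, the walk joins the two ends of one such lifted route. Project both to~$G_0$. The two multisets of arcs have at most $H$ elements, and their first $H$ power sums agree because the end nodes in~$G_1$ agree. Pad both with zeros to size~$H$. Since $q>H$, Newton's identities show that they are equal. A walk that has the same start and the same multiset of arcs as a simple path is that path. So the projections coincide, and hence so do their lifts.

Suppose now that the demands can be sent within time $\alpha L+W<3L$. By Lemma~\ref{lem:walks} and the preceding paragraph, this can be done on lifted routes, with departures in $[0,W)$ and rates that are constant on unit intervals. Averaging the rates over the lifts of each route gives a schedule in~$G_0$. The load of an arc is the average load of its copies, so the capacities are obeyed. The schedule sends $|J|L$ units in total, of which $\sum_j\omega_j>0$ are red. By Lemma~\ref{lem:schedule}, we are in the unsolvable case.\qed
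\end{proof}

As $k$ grows, the ratio of the two bounds tends to $(\alpha+1)/\alpha$. Lemma~\ref{lem:gap} thus yields our first theorem.

\begin{theorem}\label{thm:hard}
Let $\varepsilon>0$. Unless $\mathrm{P}=\mathrm{NP}$, the optimal time horizon of a multi-commodity flow without storage cannot be approximated in polynomial time within a factor of $2-\varepsilon$, nor within a factor of $3/2-\varepsilon$ in acyclic networks. This holds even if all capacities are $1$ or~$2$ and the number of commodities is bounded by a constant depending only on~$\varepsilon$.
\end{theorem}

Since lifted routes are simple, the theorem also holds if flow is restricted to simple paths. If we use singleton classes instead of few classes, the same factors are excluded when every commodity has one prescribed path and only the departure times are to be chosen. Large transit times cannot be avoided in our model, because time expansion gives a pseudo-polynomial algorithm.

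The instances also show that the speed-up through storage of a given network, which always lies in $[1,2]$ by~\cite{FS07}, cannot be estimated in any nontrivial way.

\begin{corollary}
Unless $\mathrm{P}=\mathrm{NP}$, for no $\varepsilon\in(0,1/2)$ can one distinguish in polynomial time between a speed-up through storage of at most $1+\varepsilon$ and one of at least $2-\varepsilon$.
\end{corollary}

\begin{proof}
Let $\alpha=1$. In the first part of the proof of Lemma~\ref{lem:schedule}, use $x_j(t):=\omega_j/S$ for $0\leq t<S$. In both cases this gives a flow~$f$ with horizon $(k+1)S$ that sends the demands and exceeds the capacities by a factor of at most $c:=1+2/S$. The rates $f^i_a(\theta/c)/c$ obey the capacities and send the same amounts, provided that flow waits for $(c-1)\tau_a$ time units after each arc~$a$. The optimal horizon with storage is thus at most $(k+2)S$, and it is at least the transit time $kS$ of a route. Now apply Lemma~\ref{lem:gap} with large~$k$.\qed
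\end{proof}

\section{Sending almost all of the demands}\label{sec:alg}

A flow without storage remains feasible if it is averaged over different delays. Fleischer and Skutella~\cite{FS07} use one such averaging step to make flow rates almost constant on short intervals. We average many times. The rates then become so smooth that splines with few pieces approximate them with exponentially small error. Such splines can be found by linear programming, and the remaining errors in flow conservation can be repaired without waiting.

Fix rationals $\varepsilon,\delta\in(0,1)$ and a rational guess $T>0$ for the horizon. Let $T':=(1+\varepsilon)T$ and
\[
\eta:=\delta\cdot\min\Bigl\{\frac{u_{\min}}{24|A||V||K|},\frac{d_{\min}}{2|A|T'}\Bigr\}\enspace,
\]
where the subscripts indicate the extreme capacities and demands. Let $m\geq4$ be the smallest integer with $4u_{\max}(2/3)^{m-2}\leq\eta$, and put $h:=\varepsilon T/(2m)$.

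Let $\varphi$ be the $m$-fold convolution of the uniform density on $[0,h]$, that is, a cardinal B-spline~\cite{Sc73}. It is a probability density with support $[0,mh]$, has $m-2$ continuous derivatives, and is a polynomial of degree less than~$m$ between consecutive multiples of~$h$. Moreover, $h\sum_{j\in\Z}\varphi(\theta-jh)=1$ for all~$\theta$. Each differentiation turns one convolution factor into a difference quotient, so $\|\varphi^{(r)}\|_1\leq(2/h)^r$ for $r\leq m-2$.

\begin{lemma}\label{lem:spline}
Let $f\colon\R\to[0,u_{\max}]$ be measurable and $F:=f*\varphi$. For all~$\theta$,
\[
\Bigl|(F*\varphi)(\theta)-h\sum_{j\in\Z}F(jh)\,\varphi(\theta-jh)\Bigr|\leq\eta\enspace.
\]
\end{lemma}

\begin{proof}
Let $\psi(s):=F(s)\varphi(\theta-s)$ and $r:=m-2\geq2$. For $l\leq r$ we have $\|F^{(l)}\|_\infty\leq u_{\max}(2/h)^l$, so Leibniz's rule gives $\|\psi^{(r)}\|_1\leq u_{\max}(4/h)^r$. Integrating by parts $r$ times, we find that $\hat\psi(\xi):=\int\psi(s)\mathrm{e}^{-2\pi\mathrm{i}\xi s}\,ds$ satisfies
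\[
|\hat\psi(\nu/h)|\leq u_{\max}\Bigl(\frac2{\pi|\nu|}\Bigr)^r\qquad\text{for $\nu\in\Z\setminus\{0\}$.}
\]
Since $\psi$ is twice continuously differentiable with compact support, Poisson's summation formula $h\sum_j\psi(jh)=\sum_\nu\hat\psi(\nu/h)$ applies. The term for $\nu=0$ is $(F*\varphi)(\theta)$. The others contribute at most $4u_{\max}(2/3)^r\leq\eta$ in absolute value.\qed
\end{proof}

For commodity~$i$, discard the arcs entering~$s_i$ or leaving~$t_i$, and let $\dist_i$ denote shortest transit times in the remaining graph. The times at which the commodity can use a node~$v$ or a remaining arc $a=(v,w)$ lie in the possibly empty windows
\begin{align*}
I^i_v&:=\bigl[\dist_i(s_i,v),\ T'-\dist_i(v,t_i)\bigr)\enspace,\\
I^i_a&:=\bigl[\dist_i(s_i,v),\ T'-\tau_a-\dist_i(w,t_i)\bigr)\enspace.
\end{align*}
For discarded arcs let $I^i_a:=\emptyset$. We introduce variables $c^i_{aj}\geq0$ for the integers $0\leq j\leq T'/h$ and set
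\[
g^i_a(\theta):=h\sum_jc^i_{aj}\,\varphi(\theta-jh)\quad\text{for $\theta\in I^i_a$,}\qquad g^i_a(\theta):=0\quad\text{otherwise.}
\]
Let $e^i_v$ be the excess rate~\eqref{eq:excess} of~$g$. By the triangle inequality it vanishes outside~$I^i_v$. This window splits into $O(|A|m/\varepsilon)$ intervals $[x,y)$, independent of the variables, on each of which $e^i_v$ is a polynomial of degree less than~$m$ with coefficients linear in the variables. In each interval we take the $4m^2$ \emph{sample points} $x+l(y-x)/(4m^2)$, $0\leq l<4m^2$. Our linear program consists of the constraints
\begin{equation}\label{eq:lp}
\begin{aligned}
\textstyle\sum_ic^i_{aj}&\leq u_a&&\text{for all $a$ and $j$,}\\
|e^i_v(\theta)|&\leq2|A|\eta&&\text{for all $i$, $v\notin\{s_i,t_i\}$, and sample points $\theta$,}\\
\textstyle\int e^i_{t_i}&\geq(1-\delta/2)\,d_i\quad&&\text{for all $i$.}
\end{aligned}
\end{equation}
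Its coefficients are rational. It can be written down in time polynomial in $1/\varepsilon$ and the encoding lengths of the instance, $T$, $\varepsilon$, and~$\delta$.

\begin{lemma}\label{lem:feasible}
If $T>T^*$, then \eqref{eq:lp} has a solution.
\end{lemma}

\begin{proof}
Take a flow~$f$ with horizon~$T$ as in Lemma~\ref{lem:walks}, and let $\tilde f^i_a:=f^i_a*\varphi*\varphi$. This is an average of copies of~$f$ delayed by at most $2mh=\varepsilon T$. Hence $\tilde f^i_a$ is continuous and vanishes outside~$I^i_a$, the excess rates of~$\tilde f$ vanish at intermediate nodes, and $\tilde f$ sends the demands.

Put $c^i_{aj}:=(f^i_a*\varphi)(jh)$, and note that this expression is zero unless $0\leq j\leq T'/h$. The first constraint holds because $f$ obeys the capacities. By Lemma~\ref{lem:spline}, $|g^i_a-\tilde f^i_a|\leq\eta$ everywhere. This gives the second constraint and $\int e^i_{t_i}\geq d_i-|A|\eta T'\geq(1-\delta/2)d_i$.\qed
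\end{proof}

It remains to turn an approximate solution into an exact flow.

\begin{lemma}\label{lem:repair}
From a solution of~\eqref{eq:lp} one can compute in polynomial time a flow without storage that sends the demands $(1-\delta)d$ within time~$T'$.
\end{lemma}

\begin{proof}
By Markov's inequality for polynomials, a polynomial~$e$ of degree less than~$m$ satisfies $|e'|\leq2m^2\sup|e|/(y-x)$ on $[x,y)$. Thus $\sup|e|$ is at most twice the maximum of~$|e|$ over the sample points. At intermediate nodes we therefore have $|e^i_v|\leq\zeta:=4|A|\eta$ at all times.

For every commodity~$i$ and intermediate node~$v$ with $I^i_v\neq\emptyset$, add two path flows to~$g$. The first uses a shortest $s_i$-$v$-path and arrives at~$v$ at rate~$\zeta$ throughout~$I^i_v$. The second uses a shortest $v$-$t_i$-path and leaves~$v$ at rate $\zeta+e^i_v(\theta)\in[0,2\zeta]$ for $\theta\in I^i_v$. Neither waits, and by the definition of~$I^i_v$ both stay within $[0,T')$. Together they cancel the excess rate at~$v$. They do not change it at other intermediate nodes, and they do not decrease the amount reaching~$t_i$.

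The load of~$g$ on arc~$a$ is at most~$u_a$, since $h\sum_j\varphi(\theta-jh)\leq1$. The added paths increase it by at most $3\zeta|V||K|\leq\delta u_a/2$. After scaling by $1-\delta/2$, the flow obeys the capacities and delivers at least $(1-\delta)d_i$ units of commodity~$i$. Finally, scale each commodity down to exactly this amount.\qed
\end{proof}

We have $T_0:=d_{\min}/\sum_au_a\leq T^*\leq\sum_a\tau_a+\sum_id_i/u_{\min}$. Try $T=(1+\varepsilon)^jT_0$ for $j=0,1,\dots$ until \eqref{eq:lp} is feasible. By Lemma~\ref{lem:feasible}, this happens after polynomially many steps and with $T\leq(1+\varepsilon)T^*$. Lemma~\ref{lem:repair} then gives a horizon of at most $(1+\varepsilon)^2T^*$. Replacing $\varepsilon$ by $\varepsilon/3$, and rounding both parameters down to powers of two, we obtain the following theorem.

\begin{theorem}\label{thm:precision}
Given an instance and $\varepsilon,\delta\in(0,1)$, one can compute a flow without storage that sends the demands $(1-\delta)d$ within time $(1+\varepsilon)T^*(d)$. The flow rates are explicit piecewise polynomials, and the running time is polynomial in the input size, $1/\varepsilon$, and $\log(1/\delta)$.
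\end{theorem}

By Theorem~\ref{thm:hard}, this cannot be extended to $\delta=0$ unless $\mathrm{P}=\mathrm{NP}$.

\section{A tight approximation for acyclic networks}\label{sec:acyclic}

To send all demands with the help of Theorem~\ref{thm:precision}, it suffices to free an exponentially small fraction of every capacity. In an acyclic network, little more than half of the time horizon is enough extra time for this. The idea is to relieve one arc at a time, at the expense of arcs further downstream, and to give the downstream arcs much larger weights.

\begin{lemma}\label{lem:acyclic}
Let $G$ be acyclic, $0<\varepsilon\leq1/2$, and $\delta:=(\varepsilon/3)^{|A|+1}$. Then
\[
T^*\bigl(d/(1-\delta)\bigr)\leq(3/2+\varepsilon)\,T^*(d)\enspace.
\]
\end{lemma}

\begin{proof}
Let $T>T^*(d)$ be rational, and let $f$ be a flow with horizon~$T$, decomposed into paths as in Lemma~\ref{lem:walks}. Number the arcs $a_1,\dots,a_n$ such that the indices increase along every path. Put $w:=(1/2+\varepsilon)T$, so that $T/(2w)\leq1-\varepsilon$. To \emph{spread} a flow means to replace each rate function $g(\theta)$ by $\frac1w\int_0^wg(\theta-s)\,ds$.

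For $r=1,\dots,n$, split $f$ along its paths into two flows without storage. The \emph{early part} consists of all flow that enters~$a_r$ before time~$T/2$, and the other part is the rest. Let $f_r$ be obtained by keeping the early part and spreading the rest. Let $f_{n+1}$ be obtained by spreading all of~$f$. Each $f_r$ sends the demands without storage within time $T+w$. It may violate the capacities, but its \emph{relative load}, that is, load divided by capacity, is always at most~$2$.

Fix an arc~$a_l$ and a time~$\theta$. We claim that there is an index~$j$ such that the relative load of~$f_j$ is at most $1-\varepsilon$ and that of~$f_r$ is at most~$1$ for all $r>j$.
\begin{itemize}
\item If $\theta<T/2$, take $j:=n+1$. The relative load of $f_{n+1}$ is at most $T/(2w)$, because $f$ vanishes before time~$0$.
\item If $\theta\geq T/2$, take $j:=l$. For $l\leq r\leq n$, the early part of~$f_r$ enters~$a_l$ before time $T/2$ or not at all. So for all $r\geq l$ only spread flow contributes, and the relative load is at most~$1$. For $r=l$, the part that is spread originally enters~$a_l$ only during $[T/2,T)$, which improves the bound to $T/(2w)$.
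\end{itemize}

Now take the convex combination $\sum_{r=1}^{n+1}\lambda_rf_r$ with $\lambda_r$ proportional to $(3/\varepsilon)^r$. Then $\sum_{r<j}\lambda_r\leq\varepsilon\lambda_j/2$ and $\lambda_j\geq\lambda_1\geq\frac56(\varepsilon/3)^n$. By the claim, the relative load of the combination is at most
\[
1+\sum_{r<j}\lambda_r-\varepsilon\lambda_j\leq1-\frac{\varepsilon\lambda_j}2\leq1-\delta\enspace.
\]
Dividing this flow by $1-\delta$ and letting $T$ tend to $T^*(d)$ completes the proof.\qed
\end{proof}

Apply Theorem~\ref{thm:precision} to the demands $d/(1-\delta)$, with $\delta$ as in Lemma~\ref{lem:acyclic}. The resulting flow sends exactly~$d$ within time $(1+\varepsilon)(3/2+\varepsilon)T^*(d)$, and $\log(1/\delta)=(|A|+1)\log(3/\varepsilon)$. Together with Theorem~\ref{thm:hard}, this determines the approximability for acyclic networks.

\begin{theorem}\label{thm:acyclic}
In acyclic networks, the quickest multi-commodity flow problem without storage has a $(3/2+\varepsilon)$-approximation algorithm whose running time is polynomial in the input size and~$1/\varepsilon$. No constant factor below $3/2$ can be achieved in polynomial time unless $\mathrm{P}=\mathrm{NP}$.
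\end{theorem}

We conclude by noting that this guarantee cannot be proved by comparison with the optimum with storage, as the factor $2+\varepsilon$ is. To see this, unroll the roundabout of~\cite{GS15} into a path $v_0,v_1,\dots$ with $k^2+k-1$ arcs of unit capacity and transit time. For $0\leq i<k^2$, let commodity~$i$ have demand $1+1/k$ from $v_i$ to~$v_{i+k}$. Without storage, a horizon of~$2k$ would force all $k^2+k$ units to be on the arcs at time~$k$, which is impossible. Unit demands, however, can be sent within time $k+1$. Stretching time by the factor $1+1/k$, with a wait of $1/k$ after each arc, sends the full demands within time $(k+1)^2/k$. Thus the speed-up through storage tends to~$2$ even on paths, while the approximation threshold for acyclic networks is~$3/2$.

\end{document}
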